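\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\units}{G^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\cp}{\A\rtimes_{\alpha,r}G}
\newcommand{\lin}[2]{{}_E\langle #1,#2\rangle}
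\newcommand{\rin}[2]{\langle #1,#2\rangle_D}

\title[Proper groupoid actions and ideals]{Proper Groupoid Actions and Ideals of the Reduced Crossed Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~H.~Brown extended Rieffel's proper actions to groupoids and obtained a Morita equivalence between the generalized fixed point algebra and a subalgebra of the reduced crossed product. We show that ``subalgebra'' can be replaced by ``ideal'', for all proper dynamical systems over a groupoid $G$, if and only if the isotropy groups of $G$ are compact. In that case the ideal does not depend on the dense subalgebra used to define properness. We also show that all proper dynamical systems over $G$ are saturated if and only if $G$ is principal. Over an arbitrary groupoid, integrability alone gives a Morita equivalence with an ideal once the dense subalgebra is suitably enlarged.
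\end{abstract}

\maketitle

\section{Introduction}

Rieffel's proper actions \cite{Rie90} provide an orbit space for a noncommutative dynamical system. One chooses a dense subalgebra $A_0\subset A$ whose products can be averaged over the group. The averages generate a generalized fixed point algebra, which is Morita equivalent to an ideal of the reduced crossed product. Its spectrum is therefore an open part of the spectrum of the crossed product. The action is called \emph{saturated} if the ideal is the whole crossed product.

Brown \cite{Bro12} carried this construction over to groupoids. Rieffel asks that $A_0$ be invariant. This has no direct meaning for a groupoid, and Brown's definition omits it \cite[Remark 3.6]{Bro12}. As a result his main theorem \cite[Theorem 3.9]{Bro12} only gives a Morita equivalence with a \emph{subalgebra} $E(A_0)$ of the reduced crossed product. He shows that $E(A_0)$ is an ideal in his examples, and that actions of principal and proper groupoids are saturated for one particular $A_0$ \cite[Theorem 5.2]{Bro12}. Brown and Goehle later found an additional condition on a proper system which makes $E(A_0)$ an ideal \cite[Proposition A.1]{BG14}, and Brown and Huang take the ideal property as a standing hypothesis \cite[Section 2]{BH18}.

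We determine exactly when no additional condition is needed.

\begin{mthm}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system. The following are equivalent.
\begin{enumerate}
\item[(a)] Every isotropy group of $G$ is compact.
\item[(b)] For each dynamical system over $G$, the algebra $E(A_0)$ is the same for all $A_0$ with respect to which the system is proper.
\item[(c)] For every proper dynamical system over $G$, the algebra $E(A_0)$ is an ideal of the reduced crossed product.
\item[(d)] For every proper dynamical system over $G$, the generalized fixed point algebra is Morita equivalent to an ideal of the reduced crossed product.
\end{enumerate}
Moreover, every proper dynamical system over $G$ is saturated if and only if $G$ is principal.
\end{mthm}

The groupoid is not assumed to be proper, amenable or \'etale. In particular, the last assertion removes both the properness of $G$ and the special choice of $A_0$ from \cite[Theorem 5.2]{Bro12}.

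We prove more in both directions. For a given system it is enough that the stabilizers of the primitive ideals of $A$ be compact (Theorem \ref{thm ideal}), and then saturation can be tested on these stabilizers (Theorem \ref{thm sat}). Earlier saturation results for groups, such as \cite{MR09} and \cite[Appendix C]{aHRW05}, start from a proper action on a space. Conversely, one noncompact isotropy group yields a generalized fixed point algebra which is not Morita equivalent to any subquotient of the crossed product (Theorem \ref{thm counter}).

This failure can always be repaired by enlarging $A_0$, at the price of enlarging the fixed point algebra (Theorem \ref{thm enlarge}). That result is the groupoid version of a theorem of Buss and Echterhoff \cite[Section 2]{BE16}, and its proof uses their idea together with the operators of Meyer \cite{Mey01}. Our counterexamples are inspired by the examples of Exel \cite{Exe00} and Meyer \cite{Mey01} for abelian groups, which show that the fixed point algebra depends on choices. The extreme point argument in Section \ref{sec compact} is adapted from de Branges \cite{dB59}.

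Section \ref{sec prelim} fixes notation and Section \ref{sec enlarge} treats the enlargement of $A_0$. Section \ref{sec compact} contains the positive results. In Section \ref{sec counter} we construct the counterexamples and deduce the main theorem. The construction needs a fact about locally compact groups, which we prove in Section \ref{sec groups}.

\subsection{Conventions}
Our setting is that of \cite{Bro12}. Groups and groupoids are second countable, locally compact and Hausdorff, and $G$ has a Haar system $\{\lambda^u\}$. We write $G^u=r\inv(u)$, $G_u=s\inv(u)$ and $G_u^u=G^u\cap G_u$, and $\lambda_u$ is the image of $\lambda^u$ under inversion. A dynamical system $(\A,G,\alpha)$ is a continuous action of $G$ on an upper semicontinuous $C^*$-bundle $\A$ whose section algebra $A=\Gamma_0(\units,\A)$ is separable. A subquotient is a quotient of an ideal, and $\otimes$ is the minimal tensor product. Inner products on Hilbert spaces are linear in the second variable. We fix increasing compact sets $X_n\subset G$ whose interiors cover $G$, and functions $\chi_n\in C_c(G)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $X_n$.

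\section{Preliminaries}\label{sec prelim}

\subsection{Integrable Sections}
For a continuous section $f$ of $r^*\A$ put
\[
\|f\|_I=\sup_{u}\max\Bigl\{\int\|f\|\,d\lambda^u,\int\|f\|\,d\lambda_u\Bigr\},
\]
and let $L^I$ be the completion of the convolution algebra $\Gamma_c=\Gamma_c(G,r^*\A)$ in this norm. As in \cite[Section 1]{BH18}, we call $f$ \emph{integrable} if $\|f-\chi_nf\|_I\to0$. Equivalently, $f$ is an $I$-norm limit of elements of $\Gamma_c$, and so defines an element of $L^I$. For $f\in\Gamma_c$, $a\in A$ and $m\in M(A)$ put
\begin{gather}
(f\cdot a)(u)=\int f(\gamma)\alpha_\gamma(a(s(\gamma)))\,d\lambda^u(\gamma),\notag\\
(mf)(\gamma)=m(r(\gamma))f(\gamma),\qquad
(fm)(\gamma)=f(\gamma)\bar\alpha_\gamma(m(s(\gamma))).\label{eq bimod}
\end{gather}
These formulas extend to a contractive action of $L^I$ on $A$ and to contractive actions of $M(A)$ on $L^I$. We have $m(f\cdot a)=(mf)\cdot a$ and $f\cdot(ma)=(fm)\cdot a$. An approximate unit of $A$ acts as an approximate unit on either side of $L^I$.

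For $a,b\in A$ define a bounded continuous section by
\[
\lin ab(\gamma)=a(r(\gamma))\alpha_\gamma(b(s(\gamma))^*).
\]
Then $\lin ab^*=\lin ba$ and $\lin{ma}{m'b}=m\,\lin ab\,m'^*$.

\begin{lem}\label{lem conv}
If $\lin ab$ is integrable and $f\in L^I$, then $\lin{f\cdot a}b$ is integrable and equals $f*\lin ab$ in $L^I$.
\end{lem}

\begin{proof}
If $f\in\Gamma_c$, then $\lin{f\cdot a}b$ is the pointwise convolution of $f$ with $\lin ab$. It is therefore the $I$-norm limit of $f*(\chi_n\,\lin ab)\in\Gamma_c$. In general take $f_k\in\Gamma_c$ with $f_k\to f$. The sections $\lin{f_k\cdot a}b$ are Cauchy in the $I$-norm and converge uniformly to $\lin{f\cdot a}b$. By Fatou's lemma they converge to it in the $I$-norm.
\end{proof}

\subsection{The Reduced Crossed Product}
A nondegenerate representation $\pi$ of a fibre $A(u)$ on $\Hi$ induces a nondegenerate representation on $L^2(G_u,\lambda_u;\Hi)$, given for integrable $f$ by
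\[
(\Ind\pi(f)h)(\gamma)=\int\pi\bigl(\alpha_\gamma\inv(f(\gamma\eta\inv))\bigr)h(\eta)\,d\lambda_u(\eta).
\]
We have $\|\Ind\pi(f)\|\le\|f\|_I$. The norm of $\cp$ is the supremum of these norms, and one faithful $\pi$ for each $u$ suffices. (The regular representations in \cite{Bro12} are direct integrals of these, so they give the same norm.) Through \eqref{eq bimod}, $M(A)$ acts by multipliers on $\cp$. If $C$ is a separable nuclear $C^*$-algebra, then $G$ acts on $A\otimes C$ by $\alpha\otimes\mathrm{id}$. Since $\Ind(\pi\otimes\rho)=(\Ind\pi)\otimes\rho$, the reduced crossed product of this system is $(\cp)\otimes C$.

\subsection{Proper Dynamical Systems}
A multiplier $m\in M(A)$ is \emph{invariant} if $\bar\alpha_\gamma(m(s(\gamma)))=m(r(\gamma))$ for all $\gamma\in G$.

\begin{defn}[{\cite[Definition 3.1]{Bro12}}]
A dynamical system is \emph{proper} with respect to a dense $*$-subalgebra $A_0\subset A$ if for all $a,b\in A_0$
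\begin{enumerate}
\item $\lin ab$ is integrable, and
\item there is an invariant multiplier $\rin ab$ such that $A_0\rin ab\subset A_0$ and $c\rin ab=\lin ca\cdot b$ for all $c\in A_0$.
\end{enumerate}
We write $E(A_0)$ for the closed span of the $\lin ab$ in $\cp$. The \emph{generalized fixed point algebra} $D(A_0)$ is the closed span of the $\rin ab$ in $M(A)$. The system is \emph{saturated} if $E(A_0)=\cp$.
\end{defn}

Brown's theorem \cite[Theorem 3.9]{Bro12} states that $E(A_0)$ and $D(A_0)$ are $C^*$-algebras and that $A_0$ completes to an imprimitivity bimodule between them.

\section{Enlarging the Subalgebra}\label{sec enlarge}

In this section $R$ is a dense subspace of $A$ such that $\lin ab$ is integrable for all $a,b\in R$. There is no assumption on $G$.

\begin{thm}\label{thm enlarge}
Put $\tilde R=\spn(M(A)R\cup L^I\cdot R)$ and $A_1=\tilde R\cap\tilde R^*$. Then $(\A,G,\alpha)$ is proper with respect to $A_1$, and $E(A_1)$ is the ideal of $\cp$ generated by $\lin RR$. If $R=R^*$, then $R\subset A_1$.
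\end{thm}

We first show that the multipliers $\rin ab$ exist automatically. For a representation $\pi$ of $A(u)$ on $\Hi$, $a\in R$ and $v\in\Hi$, put
\[
(T_av)(\gamma)=\pi\bigl(\alpha_\gamma\inv(a(r(\gamma)))\bigr)v\qquad(\gamma\in G_u).
\]

\begin{lem}\label{lem avg}
Let $a,b\in R$. Then $T_a\colon\Hi\to L^2(G_u,\lambda_u;\Hi)$ is bounded and $\Ind\pi(\lin ab)=T_aT_b^*$. The elements $d_n\in A$ given by
\[
d_n(u)=\int\chi_n(\gamma)\alpha_\gamma(a^*b(s(\gamma)))\,d\lambda^u(\gamma)
\]
converge strictly to an invariant multiplier $\rin ab$, and $c\rin ab=\lin ca\cdot b$ for all $c\in R$.
\end{lem}

\begin{proof}
For compact $X\subset G_u$ the operator $1_XT_a$ is bounded, and comparing kernels gives $(1_XT_a)(1_XT_b)^*=1_X\Ind\pi(\lin ab)1_X$. Hence $\|T_a\|^2\le\|\lin aa\|_I$, and the first assertion follows.

We have $\pi(d_n(u))=T_a^*\check\chi_nT_b$, where $\check\chi_n(\gamma)=\chi_n(\gamma\inv)$, so the sequence $(d_n)$ is bounded. For $c\in R$,
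\[
cd_n=(\chi_n\,\lin ca)\cdot b\to\lin ca\cdot b,
\]
and likewise $cd_n^*$ converges. As $R$ is dense, $(d_n)$ has a strict limit $d$. Let $\eta\in G$ and $u=r(\eta)$. Then
\[
c(u)\alpha_\eta(d_n(s(\eta)))=\int\chi_n(\eta\inv\gamma)\,\lin ca(\gamma)\,\alpha_\gamma(b(s(\gamma)))\,d\lambda^u(\gamma).
\]
Dominated convergence gives $c(u)\bar\alpha_\eta(d(s(\eta)))=c(u)d(u)$ for all $c\in R$. Thus $d$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm enlarge}]
The space $\tilde R$ is stable under the left actions of $M(A)$ and $L^I$. By Lemma \ref{lem conv} and taking adjoints, the sections in $\lin{\tilde R}{\tilde R}$ are integrable, and their closed span in $\cp$ is the ideal $I$ generated by $\lin RR$. In particular Lemma \ref{lem avg} applies to $\tilde R$.

Since $\tilde R$ is a dense left ideal, $A_1$ is a $*$-subalgebra containing $\tilde R^*\tilde R$, so it is dense. For $a,b,c\in A_1$ the element $c\rin ab=\lin ca\cdot b$ lies in $\tilde R$. Its adjoint lies in $M(A)c^*\subset\tilde R$. Hence the system is proper with respect to $A_1$.

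Clearly $E(A_1)\subset I$. For $a,b\in\tilde R$ and $e\in\tilde R^*$ we have $e\,\lin ab\,e^*=\lin{ea}{eb}\in E(A_1)$. By continuity this holds for all $e\in A$. Letting $e$ run through an approximate unit gives $I\subset E(A_1)$.
\end{proof}

\section{Compact Stabilizers}\label{sec compact}

Each $P\in\Prim A$ comes from a primitive ideal of exactly one fibre $A(u)$, which we also denote by $P$. Thus $G$ acts on $\Prim A$ by $\gamma\cdot P=\alpha_\gamma(P)$. The stabilizer $G_P$ is a closed subgroup of $G_u^u$, and it acts continuously on $A/P$.

\begin{thm}\label{thm ideal}
Let $(\A,G,\alpha)$ be proper with respect to $A_0$, and suppose that $G_P$ is compact for every $P\in\Prim A$. Then
\[
E(A_0)=\overline{\spn}\{\lin ab: a,b\in A\text{ and }\lin ab\text{ is integrable}\}.
\]
In particular $E(A_0)$ is an ideal of $\cp$ which does not depend on $A_0$.
\end{thm}

Density of $A_0$ only gives uniform approximation of the sections $\lin ab$. To make use of it, we cut a functional which annihilates $\lin{A_0}{A_0}$ into compactly supported pieces with the same property.

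\subsection{Localization}
The primitive ideal space of a separable $C^*$-algebra is a standard Borel space \cite{Eff63}. We need the following spectral measure, which goes back to \cite{Gli62,Eff63}.

\begin{lem}\label{lem pvm}
Let $N$ be a separable $C^*$-algebra. There is a countably additive map $p$ from the Borel subsets of $\Prim N$ to the central projections of $N^{**}$ which sends each open set to the support projection of the corresponding ideal.
\end{lem}

\begin{proof}
Define $p(U)$ in this way for open $U$. By Choquet's theorem a positive functional $\omega$ is an integral of pure states. Push the measure forward to a measure $\mu_\omega$ on $\Prim N$. Monotone convergence along an approximate unit gives $\mu_\omega(U)=\omega(p(U))$. So $\mu_\omega$ is determined by $\omega$, and it is additive and positively homogeneous in $\omega$. We can therefore define $p(Z)\in N^{**}$ by $\omega(p(Z))=\mu_\omega(Z)$. The sets $Z$ for which $p(Z)$ is a central projection form a Dynkin system containing the open sets.
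\end{proof}

We apply this to the $C^*$-algebra $r^*A=\Gamma_0(G,r^*\A)$, with pointwise operations. Its primitive ideals are the pairs $(\gamma,P)$ with $P\in\Prim A(r(\gamma))$. Define
\[
\Phi\colon\Prim r^*A\to\Prim A\times\Prim A,\qquad\Phi(\gamma,P)=(P,\gamma\inv\cdot P).
\]
Let $U,U'\subset\Prim A$ be open, with corresponding ideals $J,J'$ and approximate units $(e_i),(e_i')$. The formulas \eqref{eq bimod} let $A$ act by multipliers on $r^*A$ in two ways. The closed spans of $J(r^*A)$ and $(r^*A)J'$ are ideals, and their open sets are $\Phi\inv(U\times\Prim A)$ and $\Phi\inv(\Prim A\times U')$. So $\Phi$ is continuous, and we can put $p_W=p(\Phi\inv(W))$ for Borel sets $W$. The multipliers $e_i$ and $e_i'$ converge strongly to the supports of these two ideals. Hence
\begin{equation}\label{eq rect}
\omega(p_{U\times U'}\,d)=\lim_i\omega(e_ide_i')\qquad\text{for }\omega\in(r^*A)^*,\ d\in r^*A.
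\end{equation}

\begin{lem}\label{lem local}
Under the hypotheses of Theorem \ref{thm ideal}, let $\psi\in(L^I)^*$ vanish on $\lin{A_0}{A_0}$. Then $\psi$ is the weak-$*$ limit of functionals $\psi_n\in(L^I)^*$ such that
\[
\psi_n(\chi_nf)=\psi_n(f)\quad(f\in L^I),\qquad\psi_n(\chi_n\,\lin ab)=0\quad(a,b\in A).
\]
\end{lem}

\begin{proof}
Pointwise multiplication makes $L^I$ a contractive left $r^*A$-module. For $f\in L^I$ let $\psi_W(f)$ be the value at $p_W$ of the functional $d\mapsto\psi(df)$ on $r^*A$. Then $\|\psi_W\|\le\|\psi\|$, and $W\mapsto\psi_W(f)$ is a complex measure. If $f\in\Gamma_c$ and $\chi_kf=f$, then $\psi_W(f)=\omega(p_Wf)$ for the functional $\omega(d)=\psi(\chi_kd)$. So \eqref{eq rect} gives
\[
\psi_{U\times U'}(f)=\lim_i\psi(e_ife_i'),
\]
first for $f\in\Gamma_c$ and then, by boundedness, for $f\in L^I$. In particular the measure has total mass $\psi(f)$.

Because $A_0$ is a dense $*$-subalgebra, the closed span of $\lin{A_0}{A_0}$ in $L^I$ is an $A$-bimodule. For $f$ in this span, the measure $W\mapsto\psi_W(f)$ therefore vanishes on open rectangles, and so it is zero. Thus every $\psi_W$ vanishes on $\lin{A_0}{A_0}$.

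Let $T(P,Q)=\{\gamma\in G:\gamma\cdot Q=P\}$. This set is empty or a translate of $G_P$, so it is compact. Hence the sets
\[
W_n=\{(P,Q):T(P,Q)\subset X_n\}
\]
increase to $\Prim A\times\Prim A$. They are Borel. Indeed, the set of triples $(P,Q,\gamma)$ with $\gamma\in T(P,Q)\setminus X_n$ is an injective continuous image of an open subset of $\Prim r^*A$, so it is Borel \cite[Corollary 15.2]{Kec95}. Its sections over pairs $(P,Q)$ are $\sigma$-compact. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec95} its projection, which is the complement of $W_n$, is Borel.

Put $\psi_n=\psi_{W_n}$, so that $\psi_n\to\psi$. For $f\in\Gamma_c$, the section $(1-\chi_n)f$ belongs to every primitive ideal in $\Phi\inv(W_n)$, so it is annihilated by $p_{W_n}$. This gives the first identity. The second now holds for $a,b\in A_0$. It extends to $a,b\in A$ because $\|\chi_n\,\lin ab\|_I\le\|\chi_n\|_I\|a\|\|b\|$.
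\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ideal}]
If $\lin ab$ is integrable and $\psi$ is as in Lemma \ref{lem local}, then
\[
\psi(\lin ab)=\lim_n\psi_n(\chi_n\,\lin ab)=0.
\]
By the Hahn--Banach theorem $\lin ab$ lies in the closed span of $\lin{A_0}{A_0}$ in $L^I$, and hence in $E(A_0)$. This proves the formula. Its right side is an ideal by Lemma \ref{lem conv}.
\end{proof}

\begin{rmk}
In a proper system, $G_P$ is automatically compact if $A/P$ is unital. So Theorem \ref{thm ideal} applies over any groupoid when $A$ is commutative or subhomogeneous. To see this, let $P$ lie over $u$ and choose $a\in A_0$ with $\|(a+P)-1\|<1/2$. There is a compact neighborhood $O$ of $u$ in $G^u$ on which $\|\alpha_\gamma(a(s(\gamma)))+P\|\ge1/2$. Then $\|\lin aa(\gamma)\|\ge1/4$ on $G_PO$, so $\lambda^u(G_PO)<\infty$. If $G_P$ were not compact, $G_PO$ would contain infinitely many disjoint translates of $O$.
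\end{rmk}

\subsection{Saturation}
An action $\beta$ of a compact group $K$ on a $C^*$-algebra $N$ is proper with respect to $N$. It is saturated if the span $\mathcal W$ of the functions $t\mapsto a\beta_t(b^*)$ is dense in $N\rtimes K$.

\begin{thm}\label{thm sat}
Under the hypotheses of Theorem \ref{thm ideal}, the system is saturated if and only if the action of $G_P$ on $A/P$ is saturated for every $P\in\Prim A$. In particular, if $G$ acts freely on $\Prim A$, then the system is saturated.
\end{thm}

We use the following standard facts about compact groups.

\begin{lem}\label{lem cpt}
If $\beta$ is saturated, then $\mathcal W$ is uniformly dense in $C(K,N)$. If it is not, there is a nonzero nondegenerate covariant representation $(\pi,U)$ such that $U$ has no nonzero invariant vector.
\end{lem}

\begin{proof}
Let $\phi\in C(K)$ and $f\in C(K,N)$. Up to the automorphism $\beta_t$, the value $(\phi*f*\phi)(t)$ is a matrix coefficient of $f$ in the regular representation on $L^2(K,M(N))$. This gives $\|\phi*f*\phi\|_\infty\le\|\phi\|_2^2\|f\|_{N\rtimes K}$. Also $\phi*\mathcal W*\phi\subset\mathcal W$. So in the saturated case $\phi*f*\phi$ lies in the uniform closure of $\mathcal W$. Letting $\phi$ run through an approximate identity shows that $f$ does too.

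Otherwise the closure of $\mathcal W$ is a proper ideal, so it is annihilated by some nonzero $\pi\rtimes U$. This means that $\pi(a)(\int U_t\,dt)\pi(b^*)=0$ for all $a,b\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sat}]
Suppose that all the stabilizer actions are saturated. Fix $n$, and let $\mathcal M$ be the weak-$*$ closed space of all $\omega\in(r^*A)^*$ with
\[
\omega(\chi_nd)=\omega(d)\quad(d\in r^*A),\qquad\omega(\chi_n\,\lin ab)=0\quad(a,b\in A).
\]
It suffices to show that $\mathcal M=0$. For then every $\psi_n$ in Lemma \ref{lem local} is zero, and so $\lin{A_0}{A_0}$ spans a dense subspace of $L^I$.

If $\mathcal M\ne0$, let $\omega$ be an extreme point of its unit ball. By \eqref{eq rect} the measure $W\mapsto\omega(p_W\chi_n\,\lin ab)$ vanishes on open rectangles. Hence $\omega_W=\omega(p_W\,\cdot)$ belongs to $\mathcal M$ for every Borel set $W$. Since $p_W$ is central, $\|\omega_W\|+\|\omega-\omega_W\|=1$, and extremality forces $\omega_W\in\{0,\omega\}$. So the probability measure $W\mapsto\|\omega_W\|$ is the point mass at some $(P,Q)$.

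Put $T=T(P,Q)$, so that $\Phi\inv(P,Q)=T\times\{P\}$. Then $\omega$ vanishes on the kernel of the restriction homomorphism $r^*A\to C(T,A/P)$, and therefore
\[
|\omega(d)|\le\sup_{\gamma\in T}\|d(\gamma)+P\|.
\]
As $T$ is a right translate of $G_P$, Lemma \ref{lem cpt} shows that the restrictions of the $\lin ab$ span a dense subspace of $C(T,A/P)$. Thus $\omega(d)=\omega(\chi_nd)=0$ for all $d$, a contradiction.

Conversely, suppose that the action of $G_P$ on $A/P$ is not saturated, and take $(\pi,U)$ from Lemma \ref{lem cpt}. View $\pi$ as a representation of $A(u)$ on $\Hi$. The formula $(\tilde U_th)(\gamma)=U_th(\gamma t)$ defines a unitary representation of $G_P$ on $L^2(G_u,\lambda_u;\Hi)$ which commutes with $\Ind\pi$. Its space $\Hi_0$ of invariant vectors contains the functions $\gamma\mapsto\int_{G_P}\phi(\gamma t)U_tv\,dt$ for $\phi\in C_c(G_u)$ and $v\in\Hi$, so $\Hi_0\ne0$. For $b\in A_0$ we have $\tilde U_tT_b=T_bU_t$. Hence $T_b^*$ maps $\Hi_0$ to $U$-invariant vectors, that is, to $0$. By Lemma \ref{lem avg}, $\Ind\pi(E(A_0))$ annihilates $\Hi_0$. Since $\Ind\pi$ is nondegenerate, $E(A_0)\ne\cp$.
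\end{proof}

\section{Counterexamples}\label{sec counter}

\begin{thm}\label{thm counter}
Suppose that some isotropy group $H=G_u^u$ is not compact. Then there is a proper dynamical system over $G$ whose generalized fixed point algebra is not Morita equivalent to any subquotient of the reduced crossed product.
\end{thm}

For such a system $E(A_0)$ is not even a hereditary subalgebra. The simplest case shows what goes wrong.

\begin{ex}
Let $\Z$ act on $A=\K(L^2(\T))$ by conjugation with the powers of $z$, so that the crossed product is $A\otimes C(\T)$. Let $V=\{f\in C^\infty(\T):f(1)=f(-1)\}$, and let $A_0$ be spanned by the rank one operators $\theta_{f,g}$ with $f,g\in V$. Smooth functions have summable Fourier coefficients, which gives integrability. The multiplier $\rin{\theta_{f,g}}{\theta_{f',g'}}$ is multiplication by $\langle f,f'\rangle g\overline{g'}\in V$. So the system is proper, and the spectrum of $D(A_0)=\overline V$ is a figure eight. This space does not embed in $\T$.
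\end{ex}

For general $H$ we know little about the spectrum of the crossed product. We therefore use an obstruction which does not depend on it.

\subsection{An Obstruction}
Represent the UHF algebra $M_{3^\infty}$ unitally on $\ell^2$, and put
\[
J=\K(\ell^2)\otimes M_{2^\infty},\qquad C=J+M_{3^\infty}\otimes1.
\]
Then $C$ is nuclear, $J$ is its only nontrivial ideal, and $C/J\cong M_{3^\infty}$. Thus $\Prim C=\{0,J\}$, and the point $0$ is dense. Let $\Delta\subset M_2(\C)$ be the diagonal matrices.

\begin{lem}\label{lem obstr}
Let $(\A,G,\alpha)$ be proper with respect to each of two subalgebras $A'\subset A''$. Suppose there is a $*$-homomorphism $\pi\colon D(A'')\to M_2(\C)$ which maps the pair $(D(A'),D(A''))$ onto $(\C1,\Delta)$ or onto $(\Delta,M_2(\C))$. Then the action on $A\otimes C$ is proper with respect to
\[
A_0=A'\odot C+A''\odot J,
\]
and $D(A_0)$ is not Morita equivalent to any subquotient of $(\cp)\otimes C$.
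\end{lem}

\begin{proof}
We have $\lin{a\otimes c}{b\otimes c'}=\lin ab\otimes cc'^*$ and $\rin{a\otimes c}{b\otimes c'}=\rin ab\otimes c^*c'$. Properness follows, and $D(A_0)=D(A')\otimes C+D(A'')\otimes J$. Applying $\pi\otimes\mathrm{id}$, we see that $D(A_0)$ has a quotient $F$ equal to
\[
\{(c_1,c_2)\in C\oplus C:c_1-c_2\in J\}\qquad\text{or}\qquad\begin{pmatrix}C&J\\J&C\end{pmatrix}.
\]
In both cases $\Prim F$ has three points. Say that a point has type $2$ or type $3$ according as its simple subquotient is Morita equivalent to $M_{2^\infty}$ or to $M_{3^\infty}$. Both types occur. The closure of a point of type $2$ consists of that point and all points of type $3$.

It suffices to show that $F$ is not Morita equivalent to a subquotient of $N\otimes C$ for any separable $N$. Suppose it is. Then $\Prim F$ is identified with a locally closed subset $W$ of $\Prim(N\otimes C)=\Prim N\times\Prim C$ (see \cite[Section IV.3.4]{Bla06}), and corresponding simple subquotients are Morita equivalent. The subquotient at a point $(P,0)$ has the form $N'\otimes M_{2^\infty}$, so its $K_0$-group is $2$-divisible. At a point $(P,J)$ the $K_0$-group is $3$-divisible. Since $K_0(M_{k^\infty})=\Z[1/k]$, the points of type $2$ have second coordinate $0$, and those of type $3$ have second coordinate $J$.

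Let $(P,0)$ and $(Q,J)$ be in $W$. The second point is in the closure of the first, so $Q\in\overline{\{P\}}$. Hence $(Q,0)$ is in the closure of $(P,0)$, and $(Q,J)$ is in the closure of $(Q,0)$. As $W$ is locally closed, $(Q,0)\in W$. This point has type $2$, so it equals $(P,0)$. Thus all three points of $W$ have the same first coordinate. This is impossible, because $\Prim C$ has two points.
\end{proof}

\subsection{Systems Built from a Subgroup}
Let $L$ be a closed unimodular subgroup of $H=G_u^u$. It acts freely and properly on the right of $Z=G_u$. Let $q\colon Z\to Y=Z/L$ be the quotient map. For a function $\eta$ on $Z$ and $z\in Z$, put
\[
\eta^z(t)=\eta(zt\inv)\qquad(t\in L).
\]
Replacing $z$ by $zs$ translates $\eta^z$ on the right by $s$. Since $\lambda_u$ is $L$-invariant, there is a Radon measure $\mu$ of full support on $Y$ with $\int\eta\,d\lambda_u=\int_Y\int_L\eta^z(t)\,dt\,d\mu(q(z))$.

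Fix $\ell\in\{1,2\}$. Complete $C_c(Z)^\ell$ to a Hilbert $C_0(Y)$-module $\mathcal E$ using the inner product $\langle\xi,\eta\rangle(q(z))=\langle\xi^z,\eta^z\rangle_{L^2(L)^\ell}$. Put $A=\K(\mathcal E)$, and write $\theta_{\xi,\eta}(\zeta)=\xi\langle\eta,\zeta\rangle$. The range map induces a map $Y\to\units$, which makes $A$ a $C_0(\units)$-algebra. Left translation, $(\gamma\eta)(z)=\eta(\gamma\inv z)$, gives an isomorphism of the pullbacks $s^*\mathcal E\to r^*\mathcal E$ and hence a $C_0(G)$-isomorphism $s^*A\to r^*A$. So conjugation by left translations is a continuous action $\alpha$ of $G$ \cite[Section 4]{MW08}.

Let $B=C_r^*(L)$ act on $L^2(L)$ by left convolution. The formula
\[
(x\cdot\eta)^z=x*\eta^z,\qquad\text{that is,}\qquad(x\cdot\eta)(z)=\int_Lx(t)\eta(zt)\,dt,
\]
embeds $M_\ell(B)$ isometrically in $\mathcal L(\mathcal E)=M(A)$. We work in one of two settings.
\begin{enumerate}
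\item[(I)] $\mathfrak B=C_c(L)$ and $\mathcal V=C_c(Z)^\ell$.
\item[(II)] $L=H$, $\ell=1$, and $\mathfrak B$ is the Banach $*$-algebra $C_0(L)\cap L^1(L)$. Here $\mathcal V$ consists of the functions $\eta$ on $Z$ which are supported over a compact subset of $Y$ and for which $z\mapsto\eta^z$ is a continuous map into $\mathfrak B$.
\end{enumerate}
In setting (II), multiply $\eta\in\mathcal V$ by increasing cutoff functions. By Dini's theorem this gives $\eta_j\in C_c(Z)$ with $\eta_j^z\to\eta^z$ in $L^1$ and in $L^2$, uniformly in $z$. So in both settings $\mathcal V$ is an $M_\ell(\mathfrak B)$-invariant subspace of $\mathcal E$. Viewing its elements as columns, define $[\eta,\zeta]\in M_\ell(\mathfrak B)$ by
\begin{equation}\label{eq bracket}
[\eta,\zeta]=\int_Y\eta^z*(\zeta^z)^*\,d\mu(q(z)).
\end{equation}
The integrand depends only on $q(z)$, and $[\eta,\zeta](t)=\int_Z\eta(w)\zeta(wt)^*\,d\lambda_u(w)$.

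\begin{lem}\label{lem tro}
Let $V\subset\mathcal V$ be a subspace such that $C_c(Y)V\subset V$, $[V,V]\cdot V\subset V$, and $\{\eta^z:\eta\in V\}$ is dense in $L^2(L)^\ell$ for every $z\in Z$. Then the system is proper with respect to $A_V=\spn\{\theta_{\xi,\eta}:\xi,\eta\in V\}$, and $D(A_V)$ is the closed span of $[V,V]$ in $M_\ell(B)$.
\end{lem}

\begin{proof}
A partition of unity shows that $V$ is dense in $\mathcal E$, so $A_V$ is a dense $*$-subalgebra. Let $a=\theta_{\xi,\eta}$ and $b=\theta_{\xi',\eta'}$. In the fibre over $r(\gamma)$ we have
\[
\lin ab(\gamma)=\theta_{\xi\langle\eta,\gamma\eta'\rangle,\,\gamma\xi'}.
\]
This section has compact support if $\eta$ and $\eta'$ do, which gives integrability in setting (I). In setting (II) the map $Y\to\units$ is injective, so $\langle\eta,\gamma\eta'\rangle$ is a scalar, which is zero unless $r(\gamma)\in r(Z)$. For $z\in Z$,
\begin{align*}
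\int|\langle\eta,\gamma\eta'\rangle|\,d\lambda^{r(z)}(\gamma)
&\le\int_L|\eta(zt)|\int|\eta'(\gamma\inv zt)|\,d\lambda^{r(z)}(\gamma)\,dt\\
&=\|\eta^z\|_1\int_Y\|\eta'^{\,w}\|_1\,d\mu(q(w)).
\end{align*}
Inverting $\gamma$ exchanges $\eta$ and $\eta'$. So replacing $\eta,\eta'$ by $\eta_j,\eta_j'$ gives compactly supported sections which converge to $\lin ab$ in the $I$-norm.

Next, $a^*b=\theta_{\zeta,\eta'}$ with $\zeta=\eta\langle\xi,\xi'\rangle$. On the fibres of $\mathcal E$, the element $d_n$ of Lemma \ref{lem avg} is the integral operator with kernel
\[
(z,zt)\mapsto\int\chi_n(\gamma)\zeta(\gamma\inv z)\eta'(\gamma\inv zt)^*\,d\lambda^{r(z)}(\gamma).
\]
These kernels converge boundedly to $[\zeta,\eta'](t)$. Hence $\rin ab=[\zeta,\eta']$. The functions $\langle\xi,\xi'\rangle$ span $C_c(Y)$, so these multipliers have the same span as $[V,V]$. Finally $\theta_{\xi,\eta}x=\theta_{\xi,x^*\cdot\eta}\in A_V$ for $x\in[V,V]$.
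\end{proof}

\subsection{Proof of Theorem \ref{thm counter}}
By Lemma \ref{lem obstr} it suffices to find subspaces $V'\subset V''$ as in Lemma \ref{lem tro}, together with a suitable homomorphism $\pi$. There are two cases.

\medskip\noindent
\underline{Case I}: $H$ has a proper closed subgroup $L$ which is amenable and not compact.

We may assume that $L$ is unimodular. Otherwise we replace it by the closed infinite cyclic group generated by an element outside the kernel of its modular function. Use setting (I) with $\ell=2$. Since $L$ is amenable, integration over $L$ extends to a character of $B$. Applying it to each entry gives $\pi\colon M_2(B)\to M_2(\C)$. Put $\hat\eta(q(z))=\int_L\eta^z(t)\,dt$. The map $\eta\mapsto\hat\eta$ sends $C_c(Z)$ onto $C_c(Y)$, and
\[
\widehat{x\cdot\eta}=\pi(x)\hat\eta,\qquad\pi([\eta,\zeta])=\int_Y\hat\eta\,\hat\zeta^*\,d\mu.
\]
Because $L\ne H$, there are disjoint nonempty open sets $O_1,O_2\subset Y$. Put
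\[
V''=C_c(Z)^2,\qquad V'=\{(\eta_1,\eta_2)\in V'':\hat\eta_i\text{ vanishes off }O_i\text{ for }i=1,2\}.
\]
Then $\pi([V'',V''])$ spans $M_2(\C)$ and $\pi([V',V'])$ spans $\Delta$. It follows that $[V',V']\cdot V'\subset V'$.

It remains to check the density condition for $V'$. As $L$ is not compact, the functions $f\in C_c(L)$ with integral zero are dense in $L^2(L)$. Given such an $f$ and $z\in Z$, choose $\zeta,\kappa\in C_c(Z)$ with $\zeta^z=f$ and $\hat\kappa=1$ on $q(\supp\zeta)$. Then $\eta=\zeta-(\hat\zeta\circ q)\kappa$ satisfies $\hat\eta=0$ and $\eta^z=f$, as required.

\medskip\noindent
\underline{Case II}: every proper closed amenable subgroup of $H$ is compact.

By Proposition \ref{prop spec} below, $H$ is unimodular, so we may use setting (II). That proposition also gives a compact open subgroup $M\subset H$, a self-adjoint $M$-bi-invariant $x\in L^1(H)$, and distinct nonzero points $t_1,t_2$ in the spectrum of $x$ in $B$ which are not eigenvalues of $x$ on $L^2(H)$. Since $M$ is open, $x\in\mathfrak B$.

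Put $k=(x-t_1)(x-t_2)$ in the unitization of $\mathfrak B$. Left and right convolution by $k$ are injective self-adjoint operators on $L^2(H)$, so they have dense range. Hence $kC_c(H)$ and $kC_c(H)k$ are dense in $L^2(H)$.

Since $x$ multiplies $\overline{kBk}$ into itself, $S=\overline{kBk}+C^*(x)$ is a $C^*$-algebra. Extend evaluation at $t_i$ from $C^*(x)$ to a state $\omega_i$ of $B$. By the Cauchy--Schwarz inequality $\omega_i(xb)=\omega_i(bx)=t_i\omega_i(b)$ for $b\in B$. So $\omega_i$ vanishes on $\overline{kBk}$, and $\pi=(\omega_1,\omega_2)$ is a $*$-homomorphism of $S$ onto $\Delta$. For $T\in\{\C1,\Delta\}$ let $S_T=\pi\inv(T)$.

Choose an open neighborhood $O$ of $u$ in $Z$ such that $z\inv w\in M$ whenever $z,w\in O$ and $q(z)=q(w)$. Put $\Sigma=OM$. The sets $\Sigma t$, for $Mt\in M\backslash H$, form an open partition of $q\inv(q(\Sigma))$. Choose a compact set $N\subset q(\Sigma)$ with nonempty interior. Let $V_T$ consist of those $\eta\in\mathcal V$ for which
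\[
\eta^z\in S_T\ \text{ if }z\in\Sigma\text{ and }q(z)\in N,\qquad
\eta^z\in\overline{kB}\ \text{ if }q(z)\notin N.
\]
This is a $C_c(Y)$-module. For $\eta,\zeta\in V_T$ the integrand in \eqref{eq bracket} takes its values in $S_T$, so $[V_T,V_T]\subset S_T\cap\mathfrak B$. Since $S\,\overline{kB}\subset\overline{kB}$, it follows that $[V_T,V_T]\cdot V_T\subset V_T$.

For $\phi\in C_c(q(\Sigma))$ and $\zeta\in C_c(Z)$, consider the formula
\[
\eta^z=\phi(q(z))\,k\zeta^zk\qquad(z\in\Sigma).
\]
It is compatible with right translation by $M$, because $x$ is $M$-bi-invariant. So it defines a function $\eta\in\mathcal V$ supported over $q(\Sigma)$. This function lies in $V_T$, since $\overline{kB}$ is stable under right translations. The space $V_T$ also contains $(\phi\circ q)(k\cdot\zeta)$ for $\phi\in C_c(Y\setminus N)$. These two families give the density condition of Lemma \ref{lem tro} at every $z$.

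Finally, let $e\in T$ be a projection. Choose a polynomial $f$ with $f(0)=0$ and $\pi(f(x))=e$. Choose $\phi\in C_c(Y)$ supported in $N$ with $\int|\phi|^2\,d\mu=1$. The formula $\eta^z=\phi(q(z))f(x)$ for $z\in\Sigma$ defines an element of $V_T$ with $\pi([\eta,\eta])=e$. Hence $\pi(D(A_{V_T}))=T$, and we may take $V'=V_{\C1}$ and $V''=V_\Delta$.\qed

\subsection{Proof of the Main Theorem}
If the isotropy groups are compact, so are the stabilizers $G_P$. Thus (a) implies (b) by Theorem \ref{thm ideal}. Theorem \ref{thm enlarge} with $R=A_0$ shows that (b) implies (c). Brown's theorem shows that (c) implies (d), and Theorem \ref{thm counter} shows that (d) implies (a).

If $G$ is principal, it acts freely on $\Prim A$, so every proper system is saturated by Theorem \ref{thm sat}. Conversely, suppose that every proper system is saturated. Then (c) holds, so each $H=G_u^u$ is compact. Let $G$ act on $A=C_0(G_u/H)$ by translation. For $a,b\in A_0=C_c(G_u/H)$ the section $\lin ab$ has compact support, and $A_0M(A)\subset A_0$. So the system is proper by Lemma \ref{lem avg}. The stabilizer of the base point is $H$. By Theorem \ref{thm sat} the trivial action of $H$ on $\C$ is saturated. This means that the constants are dense in $C^*(H)$, so $H$ is trivial.\qed

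\section{Groups with Few Noncompact Subgroups}\label{sec groups}

It remains to prove the following fact, which was used in Case II.

\begin{prop}\label{prop spec}
Let $H$ be a noncompact group in which every proper closed amenable subgroup is compact. Then $H$ is unimodular. Moreover, there are a compact open subgroup $M$ and a self-adjoint $M$-bi-invariant $x\in L^1(H)$ whose spectrum in $C_r^*(H)$ contains two nonzero points which are not eigenvalues of $x$ on $L^2(H)$.
\end{prop}

Such a group has no closed subgroup isomorphic to $\Z$, since $2\Z$ would then be a proper subgroup. So every element lies in a compact subgroup, and $H$ is unimodular. A noncompact connected group contains a closed copy of $\mathbb R$, so the identity component of $H$ is compact. By van Dantzig's theorem $H$ has compact open subgroups.

Say that a compact open subgroup $K$ is \emph{thin} if there is a sequence $g_i\to\infty$ in $H$ such that each compact subset of $H\setminus K$ misses $g_iKg_i\inv$ for all large $i$. For example, a compact open normal subgroup is thin.

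\subsection{Spectral Values}

\begin{lem}\label{lem thin}
If a unimodular group $H$ has a thin compact open subgroup $K$, then some self-adjoint $K$-bi-invariant $x\in L^1(H)$ has uncountable spectrum in $C_r^*(H)$.
\end{lem}

\begin{proof}
Give $K$ measure $1$, and put $e=1_K$ and $N=eC_r^*(H)e$. The algebra $N$ acts on the space $\Hi$ of $K$-bi-invariant functions in $L^2(H)$. The vector $e$ is cyclic and defines a faithful trace $\tau$. The normalized indicator functions $\xi_i$ of $Kg_iK$ tend weakly to $0$. The left translate of $\xi_i$ by $s\in H$ is orthogonal to $\xi_i$ unless $KsK$ meets $g_iKg_i\inv$. Since $K$ is thin, it follows that $\langle\xi_i,b\xi_i\rangle\to\tau(b)$ for all $b\in N$.

Suppose that $b\in N$ is a nonzero projection with $bNb=\C b$. Then $b$ is minimal in the finite von Neumann algebra $N''$, so it lies in a finite dimensional direct summand. Hence $b$ has finite rank on $\Hi=L^2(N'',\tau)$, which gives $\tau(b)=0$. So no such projection exists.

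Let $\mathcal X$ be the real Banach space of self-adjoint $K$-bi-invariant functions in $L^1(H)$. Let $I$ be an open interval, and suppose that the spectrum of $x\in\mathcal X$ in $N$ meets $I$ in a single point $t$, with spectral projection $b$. Choose $y\in\mathcal X$ with $byb\notin\C b$. For small $\epsilon>0$, the element $x+\epsilon y$ has at least two spectral values near $t$. Otherwise, along a sequence $\epsilon\to0$, there would be spectral projections $b_\epsilon\to b$ with $(x+\epsilon y)b_\epsilon=t_\epsilon b_\epsilon$. Then $\epsilon byb_\epsilon=(t_\epsilon-t)bb_\epsilon$, which forces $byb\in\C b$.

Having at least two spectral values in $I$ is an open condition. So the elements of $\mathcal X$ with exactly one form a nowhere dense set. Let $I$ range over the intervals with rational endpoints. By Baire's theorem, some $x\in\mathcal X$ has a spectrum without isolated points.
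\end{proof}

\begin{prop}\label{prop group}
A noncompact group $H$ in which every proper closed subgroup is compact has a thin compact open subgroup.
\end{prop}

We postpone the proof to the next subsection.

\begin{proof}[Proof of Proposition \ref{prop spec}]
A self-adjoint operator on $L^2(H)$ has only countably many eigenvalues. So by Lemma \ref{lem thin} we are done if $H$ has a thin compact open subgroup. If $H$ is amenable, Proposition \ref{prop group} provides one. Suppose that $H$ is not amenable. If any two compact open subgroups generate an amenable subgroup, then they generate a compact one. The union of all compact open subgroups is then an open normal amenable subgroup, so it is compact and thin.

We may therefore assume that two compact open subgroups $K_1,K_2$ generate a nonamenable group $H_1$. Let $e_1,e_2\in L^1(H)$ be the corresponding averaging projections, and put $x=e_1+e_2$ and $M=K_1\cap K_2$. Since $L^2(H)$ is a multiple of $L^2(H_1)$, we may compute on $L^2(H_1)$. Let $c=\|e_1e_2\|>0$. If $c=1$, there are unit vectors almost fixed by both $K_1$ and $K_2$, and $H_1$ is amenable. So $c<1$.

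By the structure of a pair of projections \cite{Hal69}, $\|x\|=1+c$, and the spectrum and point spectrum of $x$ in $(0,2)$ are symmetric about $1$. So the points $1\pm c$ will do, provided that $\|x\|$ is not an eigenvalue. The function $x$ is nonnegative and its support generates $H_1$, so the operator $\exp(x)$ is positivity improving. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS78}, an eigenspace for $\|x\|$ would be spanned by a single positive function. Right translations commute with $x$, so this function would be constant. That is impossible, since $H_1$ is not compact.
\end{proof}

\subsection{Proof of Proposition \ref{prop group}}
The hypothesis passes to quotients by compact normal subgroups, and the preimage of a thin subgroup of such a quotient is thin. So we may assume that $H$ is totally disconnected. If $[H,H]$ is not dense, then it is relatively compact, and $H$ has a compact open normal subgroup. We therefore assume that $[H,H]$ is dense.

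We use the Chabauty space $\Sub(H)$ of closed subgroups. It is compact and metrizable, and its topology is generated by the sets $\{L:L\cap O\ne\emptyset\}$, for compact open $O\subset H$, and their complements. The only noncompact member of $\Sub(H)$ is $H$. We also use the Sylow theorems for profinite groups.

\medskip\noindent
\underline{Step I}: $H$ has a largest compact normal subgroup.

Suppose not. The compact normal subgroups form a directed family $\mathcal N$. Its union is not relatively compact, so it is dense. Multiplying its members by a fixed compact open subgroup, we see that $H$ is the union of an increasing sequence of compact open subgroups $K_n$.

\begin{claim}\label{clm power}
There is a prime $p$ such that $\{g\in H:g^p\in K_m\}$ is not compact for large $m$.
\end{claim}

\begin{proof}
Let $P$ be a Sylow subgroup of some $N\in\mathcal N$. By the Frattini argument $H=N\cdot N_H(P)$, so $N_H(P)$ is not compact and $P$ is normal in $H$. Let $H_p$ be the closure of the union of these Sylow $p$-subgroups. The groups $H_p$ commute with each other and generate a dense subgroup. If $H_p$ is compact, its product with its centralizer is closed and dense, so the centralizer is not compact and $H_p$ is central. As $H$ is not abelian, $H_p=H$ for some $p$. Then every $K_n$ is a pro-$p$ group.

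Suppose that all the sets $O_n=\{g\notin K_n:g^p\in K_n\}$ are compact. Take $g_i\to\infty$. Since $g_i^{p^a}\to1$ as $a\to\infty$, the group $\overline{\langle g_i\rangle}$ meets $O_n$ once $g_i\notin K_n$. A limit point of these groups in $\Sub(H)$ is abelian and meets every $O_n$. It is therefore $H$, a contradiction.
\end{proof}

\begin{claim}\label{clm mix}
Let $K'$ be an open normal subgroup of a compact open subgroup $K$. If $n$ is large enough and $h_1,\dots,h_{p-1}\notin K_n$, then every coset of $K'$ in $K$ contains an element $y$ with $h_jyh_j\inv\in K'$ for all $j$.
\end{claim}

\begin{proof}
For $N\in\mathcal N$ let $N^\flat$ be the $(p-1)$st term of the lower central series of $[N,N]$, the first term being $[N,N]$. Since $\bigcup\mathcal N$ and $[H,H]$ are dense, so is the union of the $N^\flat$. Choose $N$ with $K\subset N^\flat K'$, and an open normal subgroup $U$ of $N$ contained in $K'$.

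For $h\in H$ put $W_h=U\cdot h\inv Uh$. Both $W_h$ and $hW_hh\inv$ are among the finitely many subgroups of $N$ containing $U$. If $W_h$ is not normal in $H$, then its normalizer is compact. So all such $h$ lie in finitely many cosets of compact subgroups, and hence in some $K_n$. For $h\notin K_n$, the group $H$ acts by conjugation on the finite group $N/W_h$. The kernel is closed and not compact, so the action is trivial. Thus $[N,N]\subset W_h$.

The groups $U_j=h_j\inv Uh_j$ are normal in $N$, and their images in $N/U$ contain the image of $[N,N]$. Their iterated commutator lies in $\bigcap_jU_j$, and its image contains that of $N^\flat$. Hence $K\subset(\bigcap_jU_j)K'$.
\end{proof}

Take $K=K_m$ as in Claim \ref{clm power}, an open normal subgroup $K'$ of $K$, and a subgroup $L_0$ with $K'\subset L_0\subset K$. The sets $\{L:(L\cap K)K'=L_0\}$ obtained in this way form a base for $\Sub(H)$. Let $n\ge m$ be as in Claim \ref{clm mix}, and choose $g\notin K_n$ with $g^p\in K$. Since $p$ is prime, $g^j\notin K_n$ for $0<j<p$. So there is $y\in g^{-p}K'$ with $g^jyg^{-j}\in K'$ for these $j$. Then
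\[
(yg)^p=y\,(gyg\inv)\cdots(g^{p-1}yg^{1-p})\,g^p\in K'.
\]
Replacing $g$ by $yg$, we may assume that $g^p\in K'$.

Now $L_1=\bigcap_{j=0}^{p-1}g^{-j}L_0g^j$ contains $g^p$ and is normalized by $g$. A second application of Claim \ref{clm mix} gives $L_1K'=L_0$. So $L=\langle g\rangle L_1$ is a compact subgroup with $L\cap K=L_1$, it lies in the given basic open set, and $L\not\subset K_n$.

Thus each open set $\{L:L\not\subset K_n\}$ is dense in $\Sub(H)$. By Baire's theorem the noncompact subgroups are dense. This is absurd, since $H$ is the only one, and Step I is proved. Passing to the quotient, we assume from now on that $H$ is topologically simple. Fix a compact open subgroup $K$.

\medskip\noindent
\underline{Step II}: $H$ is not a limit of conjugates of $K$.

Suppose that $g_iKg_i\inv\to H$. Then $g_i\to\infty$. We first note that $H$ is not compactly generated. Otherwise let $S$ be a compact symmetric $K$-bi-invariant generating set. For $L=g_iKg_i\inv$ with $i$ large we have $S\subset LK$. Then $LKS=LS\subset LK$, so $H=LK$ is compact. It follows that every compactly generated open subgroup is compact. So $H$ is again an increasing union of compact open subgroups $K_n\supset K$, and in this step we may replace $K$ by any $K_n$.

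Choose a prime $p$ and increasing Sylow $p$-subgroups $P_n\subset K_n$ whose union $P$ is nontrivial. Since $P\cap K_n=P_n$, the group $P$ is closed. We claim that $P=H$. If not, $P$ is compact, and we may assume that $P\subset K$, so that $P$ is a Sylow subgroup of every $K_n\supset K$. By simplicity $N_H(P)$ is compact.

Let $K'$ be an open normal subgroup of $K$. For large $i$ the group $K\cap g_iKg_i\inv$ maps onto $K/K'$, so a Sylow $p$-subgroup $Q$ of it maps onto a Sylow subgroup of $K/K'$. There are $k,k'\in K$ with $Q\subset g_ikPk\inv g_i\inv$ and $k'Qk'^{-1}\subset P$. For $h=k'g_ik$, the group $P\cap hPh\inv$ therefore has the same image in $K/K'$ as $P$. Letting $K'$ shrink, we get $h_j\to\infty$ such that every limit point $L$ of the groups $h_jPh_j\inv$ contains $P$. Each $L\cap K_n$ is a pro-$p$ group, so $L=P$. Hence $h_jPh_j\inv\to P$.

On the other hand, $hPh\inv\subset K_n$ implies that $h$ lies in the compact set $K_nN_H(P)$. So for each $n$ we have $h_jPh_j\inv\not\subset K_n$ for large $j$. After conjugating, we see that each open set $\{L:L\not\subset K_n\}$ is dense in the closure of the conjugacy class of $P$. By Baire's theorem that closure contains a noncompact group, which must be $H$. Then every $K_n$ is pro-$p$, contradicting $P\ne H$. This proves the claim.

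So every $K_n$ is a pro-$p$ group. Assume, as we may, that $K\ne\{1\}$, and let $K'$ be a proper open subgroup of $K$. Each $K_n$ has a finite central series descending to an open normal subgroup contained in $K'$. It has consecutive terms $N_n\supset N_n'$ with
\[
N_n\cap K\not\subset K',\qquad N_n'\cap K\subset K',\qquad[K_n,N_n]\subset N_n'.
\]
A limit point $(N,N')$ of these pairs consists of normal subgroups of $H$ with $N\ne\{1\}$, $N'\ne H$ and $[H,N]\subset N'$. By simplicity $H$ is abelian, a contradiction.

\medskip\noindent
\underline{Step III}: $K$ is thin.

The closure of the conjugacy class of $K$ contains a minimal nonempty closed invariant set $\mathcal S\subset\Sub(H)$. By Step II the members of $\mathcal S$ are compact. By Baire's theorem, the members of some nonempty relatively open subset of $\mathcal S$ lie in one compact subset of $H$. Finitely many conjugates of this open subset cover $\mathcal S$. So the union $F$ of all members of $\mathcal S$ is relatively compact. It is also symmetric and invariant under conjugation.

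We now follow the proof of Dietzmann's lemma. Choose $c_1,\dots,c_n\in F$ with $F\subset\bigcup_ic_iK$. If $w$ is a product of $m$ elements of $F$, then $wK=c_{i_1}\cdots c_{i_m}K$ for some indices. To see this, replace the last factor by some $c_i$, move it to the front by conjugating the other factors, and repeat. The lexicographically least such sequence of indices is nondecreasing, since otherwise the same move would produce a smaller one. Hence
\[
\langle F\rangle\subset\langle c_1\rangle\cdots\langle c_n\rangle K,
\]
which is relatively compact. By simplicity $F=\{1\}$.

Thus $g_iKg_i\inv\to\{1\}$ for some sequence $(g_i)$. If $K\ne\{1\}$, then necessarily $g_i\to\infty$, so $K$ is thin. If $K=\{1\}$, it is normal and hence thin.\qed

\end{document}
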